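\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{cnv}[nul]{Convention}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A short proof of Hahn's theorem on $\mathrm{H}_\infty$-ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hahn's theorem that $K(h)$-acyclicity implies
$K(h+1)$-acyclicity for $D_p$-algebras. It covers all primes and all heights
$h \ge 0$, and it needs no power operations on quotient spectra.
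\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Morava $K$-theories of a commutative ring spectrum cannot vanish in an
arbitrary pattern: once one of them vanishes, so do all those of greater height.
Hahn proved this under a very weak commutativity hypothesis, which we recall.

\begin{dfn}
Fix a prime $p$. A \emph{$D_p$-algebra} is a homotopy commutative and associative
ring spectrum $R$, with unit $\eta$, together with a $C_p$-equivariant refinement
$\mu:R^{\otimes p} \to R$ of the $p$-fold product such that
$\mu \circ \eta^{\otimes p}$ is equivariantly homotopic to $\eta$.
\end{dfn}

Equivariance is always meant in the Borel sense, and $C_p$ acts trivially on the
target of $\mu$. Thus $\mu$ amounts to a map $(R^{\otimes p})_{hC_p} \to R$, and
$\mathbb{E}_\infty$-rings and $\mathrm{H}_\infty$-rings are examples. The purpose
of this note is to simplify the proof of the following result.

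\begin{thm}[{\cite[Theorem 1.3]{Hahn}}] \label{thm:main}
Let $R$ be a $D_p$-algebra and let $h \ge 0$. If $K(h) \otimes R \simeq 0$, then
$K(h+1) \otimes R \simeq 0$.
\end{thm}

\begin{rmk}
The theorem settled a conjecture of Hovey. Its case $h=0$ is due to
Mathew--Naumann--Noel \cite{MNN}. For $\mathbb{E}_\infty$-rings there is a second
proof, by Burklund--Schlank--Yuan \cite[Theorem 1.5]{BSY}, who deduce it from the
chromatic Nullstellensatz. That proof uses the full $\mathbb{E}_\infty$-structure.
\end{rmk}

Here is the argument for $h>0$. Let $E$ be a Morava $E$-theory of height $h+1$, with
weight $p$ power operation $P$, and put $A=E/(p,u_1,\dots,u_{h-1})$. If $R$ is
$K(h)$-acyclic, there is a least $N$ such that $u_h^N=0$ in $\pi_0(A \otimes R)$.
We must show that $N=0$. By the structure theory of modules over a discrete
valuation ring, $A/u_h^N$ is a retract of $A \otimes R$. Raising the relation
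$u_h^N=0$ to the $p$th tensor power and passing to this retract, we find that
\[
P(u_h)^N M_* \subseteq u_h^N M_*, \qquad \text{where } \
M_*=\pi_*\left((A \otimes_E A^{\otimes_E p})^{hC_p}\right).
\]
The module $M_*$ does not involve $R$. It has a nonzero quotient that is free over
a discrete valuation ring in which $P(u_h)$ has smaller valuation than $u_h$.
Hence $N=0$.

\begin{rmk}
The plan of lowering a torsion exponent with a power operation comes from
\cite{MNN} and \cite{Hahn}, and the valuation inequality is Hahn's. The difference
lies in how that inequality is brought to bear on $R$. The technical core of
\cite{Hahn}, its Section 3, shows that $P$ is compatible with passage to the
quotient spectrum $A$. (Senger--Sukarto \cite{SS} develop a general theory of
operations on such quotients for $\mathbb{E}_\infty$-algebras.) For this Hahn
constructs equivariant splittings, using Thom spectra, obstruction theory on a
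torus, a sparse form of $E$-theory, and structured quotients of $E^{BC_p}$.

We omit that step altogether. The factor $A^{\otimes_E p}$ is never removed, and we
need only know that $M_*$ is finitely generated and is not torsion for the Euler
class. One short induction gives both facts. We also do without
$\mathrm{H}_\infty$-orientations, telescopes and $K(h+1)$-localization, and the case
$h=0$ follows from the same inclusion as the others.
\end{rmk}

\section{Morava $E$-theory and the valuation of $P(u_h)$}

\begin{cnv}
Fix $p$ and $h \ge 0$. Let $E$ be the Lubin--Tate theory of a formal group of height
$h+1$ over $\F_p$, which is an $\mathbb{E}_\infty$-ring \cite{GH}. When $h=0$ we take
$E=KU_p^{\wedge}$. Write
\[
E_*=\Z_p\llbracket u_1,\dots,u_h\rrbracket[\beta^{\pm 1}], \qquad |\beta|=2, \qquad
u_0=p, \qquad I=(u_0,\dots,u_{h-1}).
\]
As usual, we choose the $u_i$ and a complex orientation $t$ so that
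\begin{equation} \label{eq:pseries}
[p](t) \equiv u_i \beta^{p^i-1} t^{p^i}
\quad \text{modulo } (u_0,\dots,u_{i-1},t^{p^i+1}), \qquad 0 \le i \le h.
\end{equation}
Put $z=\beta t$ and $B=E^0(BC_p)$. Then $B=E_0\llbracket z \rrbracket/(\beta[p](t))$,
and this is a finite free $E_0$-module \cite[\S 5]{HKR}. The restriction map
$B \to E_0$ has kernel $(z)$.
\end{cnv}

In the homotopy category of $E$-modules with $C_p$-action, $B$ is the endomorphism
ring of the unit. It therefore acts naturally on every object. A $p$th tensor power
will always carry the permutation action, and other modules the trivial action.

\begin{dfn}
For $a \in E_0$, viewed as a map $E \to E$, let $P(a) \in B$ be the endomorphism
$a^{\otimes_E p}$ of $E^{\otimes_E p}=E$. This is the usual weight $p$ power
operation, and it is multiplicative. For any $E$-module $Y$, the $p$th tensor power
of $a:Y \to Y$ is multiplication by $P(a)$ on $Y^{\otimes_E p}$, since
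$(-)^{\otimes_E p}$ is symmetric monoidal.
\end{dfn}

For the rest of this section we assume $h>0$. Let $\cO$ be the image of $B/I$ in
$z^{-1}B/I$.

\begin{lem} \label{lem:dvr}
We have $\cO=\F_p\llbracket z \rrbracket$, and $u_h$ is nonzero in $\cO$.
\end{lem}

\begin{proof}
By \eqref{eq:pseries}, $\beta[p](t) \equiv z^{p^h}g$ modulo $I$, for some
$g \in \F_p\llbracket u_h,z\rrbracket$ with $g \equiv u_h$ modulo $z$. Since $g$ and
$z$ generate the maximal ideal, $\F_p\llbracket u_h,z\rrbracket/(g)=\F_p\llbracket z
\rrbracket$. This ring embeds in its localization at $z$, which is $z^{-1}B/I$, so it
equals $\cO$. The formal group over $\F_p$ has finite height, so $g$ is nonzero modulo
$u_h$. Hence $\cO/u_h$ is finite, and $u_h \ne 0$ in $\cO$.
\end{proof}

Let $\nu$ be the $z$-adic valuation on $\cO$. The next statement is a weak form of
\cite[Lemma 2.5 and Proposition 4.5]{Hahn}. We follow Hahn in using the Tate-valued
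Frobenius, but an inequality is enough for us, so we need no special orientation.

\begin{prop} \label{prop:valuation}
In $\cO$ we have $P(u_i)=0$ for $i<h$, and $\nu(P(u_h))<\nu(u_h)$.
\end{prop}

\begin{proof}
Recall that $\pi_*E^{tC_p}=z^{-1}B[\beta^{\pm 1}]$. The Tate diagonal followed by
multiplication is a ring map $\varphi:E \to E^{tC_p}$ \cite[\S III.1, \S IV.1]{NS}.
The Tate diagonal is natural, and on the suspension spectrum of a pointed space it is
induced by the diagonal of that space. (By the Yoneda lemma this need only be checked
on $S^0$, where it is the definition.) So for $n \ge 0$ and $x \in \pi_nE$, the class
$\varphi(x)$ is the image of the element of $\pi_nE^{hC_p}$ given by
\[
S^n \xrightarrow{\ \Delta\ } (S^n)^{\otimes p} \xrightarrow{x^{\otimes p}}
E^{\otimes p} \longrightarrow E.
\]
For $n=0$ this element is $P(x)$. For $n=2$ its underlying non-equivariant class is
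zero, because $\pi_2S^{2p}=0$. Thus $\varphi(\beta)=\theta\beta$ for some
$\theta \in zB$.

The canonical map $E \to E^{tC_p}$ and the map $\varphi$ carry $t$ to two complex
orientations of $E^{tC_p}$. The associated formal group laws are strictly isomorphic.
Over the quotient $(z^{-1}B/I)[\beta^{\pm 1}]$, their $p$-series therefore have the
same term of lowest order. For the first law this term is $u_h\beta^{p^h-1}t^{p^h}$.
For the second, apply $\varphi$ to the coefficients in \eqref{eq:pseries}. As
$\varphi(\beta)$ is a unit, we find successively that $P(u_0),\dots,P(u_{h-1})$ vanish
in $z^{-1}B/I$, and then that
\[
u_h=P(u_h)\,\theta^{p^h-1}.
\]
The inequality follows, since $u_h \neq 0$, $\nu(\theta)>0$ and $p^h>1$.
\end{proof}

\section{The $p$th tensor power of $E/(p,u_1,\dots,u_{h-1})$}

For any $h \ge 0$, let
\[
A=E/u_0 \otimes_E \cdots \otimes_E E/u_{h-1},
\]
so that $A=E$ when $h=0$. Then $\pi_*A=V[\beta^{\pm 1}]$, where $V=E_0/I$ is a discrete
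valuation ring with uniformizer $u_h$.

\begin{rmk} \label{rmk:fields}
We use two standard facts. First, the quotient of an even $\mathbb{E}_\infty$-ring by a
non-zero-divisor is a unital associative algebra in the homotopy category of modules
\cite[Proposition 3.1]{Strickland}. Hence $A$, $A[u_h^{-1}]$ and $A/u_h$ are such
algebras over $E$. In particular, each element of $I$ acts on $A$ by the null map.

Second, a ring spectrum whose homotopy is a graded field is a sum of suspensions of
$K(n)$, where $n$ is the height of its formal group; see \cite[\S 1]{HS} and
\cite[Lectures 24--25]{Lurie}. So $A[u_h^{-1}]$ has the same acyclics as $K(h)$, and
$A/u_h$ has the same acyclics as $K(h+1)$.
\end{rmk}

\begin{dfn}
For an $E$-module $Y$, define a graded $B/I$-module
\[
M_*(Y)=\pi_*\left((A \otimes_E Y^{\otimes_E p})^{hC_p}\right).
\]
\end{dfn}

\begin{prop} \label{prop:finite}
Suppose $h>0$. Then each $M_n(A)$ is finitely generated over $B$, and
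$z^{-1}M_*(A) \ne 0$.
\end{prop}

\begin{proof}
We prove both claims for $Y=E/(u_0,\dots,u_{i-1})$, by induction on $0 \le i \le h$.
Since $B$ is free over $E_0$, we have $M_*(E)=(B/I)[\beta^{\pm 1}]$. The case $i=0$
therefore follows from Lemma \ref{lem:dvr}.

Suppose the claims hold for $Y$, with $i<h$. Regard $u_i:Y \to Y$ as a two-step
filtration, with graded pieces $Y$ and $Y/u_i$. As in the proof of
\cite[Proposition III.1.1]{NS}, its $p$th tensor power is an equivariant filtration
\[
Y^{\otimes_E p}=F_0 \to F_1 \to \cdots \to F_p=Y^{\otimes_E p}.
\]
The composite is multiplication by $P(u_i)$, and $F_p/F_{p-1}=(Y/u_i)^{\otimes_E p}$.
For $0<j<p$, the quotient $F_j/F_{j-1}$ is a sum of tensor products of copies of $Y$
and $Y/u_i$, indexed by the $j$-element subsets of $C_p$. These subsets are permuted
freely, so $F_j/F_{j-1}$ is induced from a finite $E$-module $Z_j$. Consequently
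\[
\pi_n\left((A \otimes_E F_j/F_{j-1})^{hC_p}\right) \cong \pi_n(A \otimes_E Z_j),
\]
with $B$ acting through restriction to $E_0$. This module is finitely generated and
is killed by $z$.

As $B$ is Noetherian, the long exact sequences of the filtration show that each
$M_n(Y/u_i)$ is finitely generated. After inverting $z$ the middle quotients
contribute nothing, and we are left with an exact sequence
\[
z^{-1}M_*(Y) \xrightarrow{P(u_i)} z^{-1}M_*(Y) \longrightarrow z^{-1}M_*(Y/u_i)
\]
of modules over $z^{-1}B/I$. The first map is zero by Proposition
\ref{prop:valuation}. So the second is injective, and its target is nonzero.
\end{proof}

\section{The $u_h$-torsion of a $K(h)$-acyclic $D_p$-algebra}

Let $h \ge 0$, and let $R$ be a $K(h)$-acyclic $D_p$-algebra. By Remark
\ref{rmk:fields}, $A[u_h^{-1}] \otimes R \simeq 0$. There is thus a least integer
$N \ge 0$ such that $u_h^N=0$ in the ring $\pi_0(A \otimes R)$. Because $A \otimes R$
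is an algebra in the homotopy category of $E$-modules, $u_h^N$ acts on it by the null
map.

\begin{lem} \label{lem:retract}
The $E$-module $A/u_h^N$ is a retract of $A \otimes R$.
\end{lem}

\begin{proof}
We may assume $N>0$. A module over a discrete valuation ring that is killed by a power
of the uniformizer is a direct sum of cyclic modules, whether or not it is finitely
generated (Pr\"ufer's theorem; see \cite{Kaplansky}). Decompose the $V$-modules
$\pi_0(A \otimes R)$ and $\pi_1(A \otimes R)$ in this way.

Let $x \in \pi_\epsilon(A \otimes R)$ generate one of the summands, say $V/u_h^n$. The
product on $A$ extends $x$ to an $E$-module map $\Sigma^\epsilon A \to A \otimes R$.
Multiplying this map by $u_h^n$ gives the map obtained in the same way from
$u_h^nx=0$, which is null. So it extends further to
$\Sigma^\epsilon A/u_h^n \to A \otimes R$. The sum of all these extensions is an
isomorphism on $\pi_0$ and $\pi_1$, and hence an equivalence. Since $N$ is minimal,
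some summand has $\epsilon=0$ and $n=N$.
\end{proof}

The next proposition contains our only use of $\mu$.

\begin{prop} \label{prop:divisible}
We have $P(u_h)^N M_*(A) \subseteq u_h^N M_*(A)$.
\end{prop}

\begin{proof}
The $E$-module map $u_h^N \otimes \eta:A \to A \otimes R$ factors through $0$. Its
$p$th tensor power therefore factors equivariantly through $0$, and so does the
composite
\[
A^{\otimes_E p} \xrightarrow{P(u_h)^N \otimes \eta^{\otimes p}}
A^{\otimes_E p} \otimes R^{\otimes p} \xrightarrow{1 \otimes \mu}
A^{\otimes_E p} \otimes R.
\]
By the definition of a $D_p$-algebra, this composite is $P(u_h)^N \otimes \eta$.
Tensoring it with $R$ and applying the product $R \otimes R \to R$, we see that
$P(u_h)^N$ is equivariantly null on $A^{\otimes_E p} \otimes R$. It is then null on
$(A \otimes R) \otimes_E A^{\otimes_E p}$, and by Lemma \ref{lem:retract} it is null on
the retract $(A/u_h^N) \otimes_E A^{\otimes_E p}$. Finally, the cofiber sequence
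defining $A/u_h^N$ gives a $B$-linear injection
\[
M_*(A)/u_h^N \hookrightarrow
\pi_*\left(\left((A/u_h^N) \otimes_E A^{\otimes_E p}\right)^{hC_p}\right).
\]
Hence $P(u_h)^N$ kills $M_*(A)/u_h^N$.
\end{proof}

We can now prove Theorem \ref{thm:main}.

\begin{thm*}
For every $h \ge 0$, a $K(h)$-acyclic $D_p$-algebra $R$ is $K(h+1)$-acyclic.
\end{thm*}

\begin{proof}
It is enough to show that $N=0$. For then $A \otimes R \simeq 0$, so
$(A/u_h) \otimes R \simeq 0$, and Remark \ref{rmk:fields} applies.

Suppose $h>0$. By Proposition \ref{prop:finite}, for some $n$ the image $L$ of $M_n(A)$
in $z^{-1}M_n(A)$ is a nonzero, finitely generated, torsion-free module over
$\cO=\F_p\llbracket z \rrbracket$. It is therefore free of positive rank. Proposition
\ref{prop:divisible} gives $P(u_h)^NL \subseteq u_h^NL$, so that
\[
N\,\nu(P(u_h)) \ge N\,\nu(u_h).
\]
By Proposition \ref{prop:valuation}, this forces $N=0$.

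Suppose $h=0$, and put $a=p^N$. Here $M_0(A)=B$, so Proposition \ref{prop:divisible}
says that $a$ divides $P(a)$ in $B=(KU_p^\wedge)^0(BC_p)$. The irreducible characters
of $C_p$ form a $\Z_p$-basis of this ring \cite{Atiyah61}, and $P(a)$ is the class of
the representation $(\mathbb{C}^a)^{\otimes p}$ \cite{Atiyah66}. This is the
permutation representation on $\{1,\dots,a\}^p$, a set with $a$ fixed points and
$(a^p-a)/p$ free orbits. Each nontrivial character thus has coefficient
\[
(a^p-a)/p=p^{pN-1}-p^{N-1}
\]
in $P(a)$. If $N>0$, this number is not divisible by $p^N$. So again $N=0$.
\end{proof}

\end{document}
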